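\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\renewcommand{\tilde}{\widetilde}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title[The Grothendieck-Lefschetz theorem for class groups]
{A short proof of the Grothendieck-Lefschetz theorem for divisor class groups}
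\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ravindra and Srinivas showed that, in characteristic $0$, a normal projective
variety of dimension at least $4$ has the same divisor class group as a general
member of an ample base-point free linear system on it. We give a short
algebraic proof of their theorem, including the case of threefolds. The main
step is a comparison of two Hilbert functions.
\end{abstract}
\maketitle

The ground field $k$ is algebraically closed of characteristic $0$, and
varieties are integral.

By the Grothendieck-Lefschetz theorem, a smooth projective variety of dimension
at least $4$ and a smooth ample divisor on it have the same Picard group. For
singular varieties the appropriate invariant is the group $\Cl(X)$ of Weil
divisors modulo linear equivalence. If $X$ and a Cartier divisor $Y\subset X$
are both varieties regular in codimension $1$, then intersection with $Y$
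defines a restriction map $\Cl(X)\to\Cl(Y)$. Our purpose is to give a simpler
proof of the following result of Ravindra and Srinivas \cite[Theorem~1]{RS}.

\begin{thm}\label{main}
Let $X$ be a projective variety, regular in codimension $1$. Let $\sL$ be an
ample line bundle on $X$, and $V\subset H^0(X,\sL)$ a subspace without base
points. For all $Y$ in a dense Zariski open subset of $|V|$, the map
\[\Cl(X)\to\Cl(Y)\]
is bijective when $\dim X\geq4$. When $\dim X=3$, it is injective and its
cokernel is finitely generated.
\end{thm}

The proof in \cite{RS} adapts Grothendieck's method (\cite{SGA2},
\cite[Chapter~IV]{H1}) to a desingularisation, on which $\sL$ is no longer
ample. It establishes two Lefschetz conditions, by means of formal duality, the
Artin-Rees lemma for higher direct images, and a global generation theorem for
formal sheaves. A computation of intersection numbers then deals with the
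exceptional divisors. The appendix of \cite{RS} sketches a second proof over
$\mathbb C$, due to Fakhruddin, which rests on stratified Morse theory and
mixed Hodge theory; see also \cite{HL} for Picard groups of quasi-projective
varieties. Brevik and Nollet \cite{BN} deduce from Theorem~\ref{main} a version
with base locus. Ji \cite{Ji} uses Jacobians of curve sections to treat any
characteristic, but her Grothendieck-Lefschetz statement concerns multiples
$\geq2$ of a very ample bundle, with $Y$ very general for surjectivity.

We keep the first step of \cite{RS}, which extends line bundles to
infinitesimal neighbourhoods on a desingularisation, and replace what follows
it. For injectivity, we lift a single section from a single infinitesimal
neighbourhood. For surjectivity, we observe that the obstructions to lifting
sections of a formal line bundle are bounded, in total, by $H^1$ groups which
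come from the singular locus of $Y$. These grow too slowly for the obstructions
to be supported on a divisor, and so the module of formal sections provides the
required class on $X$. Apart from standard facts on coherent cohomology, we use
resolution of singularities, Bertini's theorem and Grauert-Riemenschneider
vanishing. The finite generation for threefolds also uses the Picard variety
and the N\'eron-Severi theorem. No result of \cite{RS} is assumed.

Several ingredients are borrowed. The two lemmas of \S2, the idea of twisting
by a relatively ample exceptional divisor, and the finite generation argument
of \S3.3 all occur in \cite{RS}. Lemma~\ref{exc} appears there only as a
supplement to the main proof, and is credited to the referee. Proving
finiteness of a module of formal sections by Nakayama's lemma is a standard
device of formal geometry. Comparing the kernel and cokernel of multiplication
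by the equation of a divisor on $H^1$ is familiar from Koll\'ar's work on local
Picard groups (see \cite{K2}). What we add is the estimate of \S3.2, and the
use of Lemma~\ref{exc} to prove injectivity in \S3.1.

\section{The theorem for transverse divisors}

Let $X$, $\sL$, $V$ be as in Theorem~\ref{main}, with $\dim X=d+1\geq3$, and
put $X^\circ=X\setminus X_\sing$. By Hironaka's theorem (see
\cite[Theorem~3.36]{K1}), there is a composite $\pi:\tilde X\to X$ of blow-ups
with centres over $X_\sing$, such that $\tilde X$ is smooth and
$\pi^{-1}(X_\sing)$ is a union of smooth prime divisors $E_i$. A suitable
positive combination of the pull-backs of the exceptional divisors of these
blow-ups is an effective divisor $E$ with $-E$ ample for $\pi$. Replacing $E$
by $bE+\sum E_i$ with $b\gg0$, we may assume that
$\Supp E=\pi^{-1}(X_\sing)$. Put $\sM=\pi^*\sL$, and fix $a>0$ such that
\[\sA=\sM^{a}\otimes\Oh_{\tilde X}(-E)\]
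is ample. For an integer $m$, we write $\sF(m)$ for the twist of a sheaf $\sF$
by $\sL^m$ or $\sM^m$, as appropriate.

\begin{defn}
A divisor $Y\in|V|$, with pull-back $\tilde Y=\pi^*Y$, is \emph{transverse} if
\begin{enumerate}
\item[(i)] $Y$ is a variety and $\dim(Y\cap X_\sing)\leq d-2$;
\item[(ii)] $\tilde Y$ is a smooth variety;
\item[(iii)] each scheme $E_i\cap\tilde Y$ is empty, or smooth of pure
dimension $d-1$.
\end{enumerate}
\end{defn}

The system $|V|$ has no base points and defines a finite morphism, and
$\dim X_\sing\leq d-1$. So by Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jo},
all members of a dense Zariski open subset of $|V|$ are transverse.

Fix a transverse $Y$, with equation $t\in V$, and put $Y^\circ=Y\cap X^\circ$.
We identify $X^\circ$ and $Y^\circ$ with their inverse images under $\pi$. They
are smooth, with complements of codimension $\geq2$ in $X$ and $Y$. Hence
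\[\Cl(X)=\Pic(X^\circ),\qquad \Cl(Y)=\Pic(Y^\circ),\]
and the map of Theorem~\ref{main} is restriction of line bundles. Since
$\tilde X$ and $\tilde Y$ are smooth, the restriction maps
\[\Pic(\tilde X)\to\Cl(X),\qquad\Pic(\tilde Y)\to\Cl(Y)\]
are surjective, and their kernels consist of the classes of divisors supported
in $\Supp E$. We denote both maps by $\sN\mapsto[\sN]$.

Let $Y_n\subset\tilde X$ be the zero scheme of $t^n$, so that $Y_1=\tilde Y$
and $Y_0=\emptyset$. By a \emph{formal line bundle} we mean a sequence of line
bundles $\sN_n$ on $Y_n$, with isomorphisms $\sN_{n+1}|_{Y_n}\cong\sN_n$.
Theorem~\ref{main} is contained in the following statement.

\begin{thm}\label{precise}
Let $Y$ be transverse, of dimension $d\geq2$.
\begin{enumerate}
\item[(a)] The map $\Cl(X)\to\Cl(Y)$ is injective.
\item[(b)] Its image contains $[\sN_1]$ for every formal line bundle $(\sN_n)$.
\item[(c)] Its cokernel is zero if $d\geq3$, and finitely generated if $d=2$.
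\end{enumerate}
\end{thm}

\section{Two lemmas on infinitesimal neighbourhoods}

We use the Grauert-Riemenschneider vanishing theorem in the following form
\cite[Corollary~5.6(b)]{EV}.

\begin{thm}\label{van}
If $\sB$ is a semiample and big line bundle on a smooth projective variety
$W$, then $H^i(W,\sB^{-1})=0$ for $i<\dim W$.
\end{thm}

This applies to ample bundles, and to the positive powers of $\sM$ on
$\tilde X$ and on $\tilde Y$.

\begin{lemma}\label{thick}
For $n\geq1$, the map $\Pic(Y_{n+1})\to\Pic(Y_n)$ is injective, and its
cokernel embeds in $H^2(\tilde Y,\Oh_{\tilde Y}(-n))$. In particular, it is
bijective if $d\geq3$.
\end{lemma}

\begin{proof}
Take cohomology in the exact sequence
\[0\to\Oh_{\tilde Y}(-n)\xrightarrow{\,x\,\mapsto\,1+t^nx\,}
\Oh_{Y_{n+1}}^\times\to\Oh_{Y_n}^\times\to1,\]
and note that $H^i(\tilde Y,\Oh_{\tilde Y}(-n))=0$ for $i<d$, by
Theorem~\ref{van}.
\end{proof}

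\begin{lemma}\label{exc}
For $n\geq1$, every effective divisor $F$ on $\tilde Y$ supported in $\Supp E$
is the restriction of an effective Cartier divisor $F_n$ on $Y_n$.
\end{lemma}

\begin{proof}
We may assume that $F$ is prime. By (iii), it is a connected component of one
of the schemes $E_i\cap\tilde Y$. A local equation of $E_i$ is a
non-zero-divisor on $\Oh_{Y_n}$, since this sheaf is filtered by line bundles
on $\tilde Y$. Thus $E_i\cap Y_n$ is an effective Cartier divisor on $Y_n$,
with the same underlying space as $E_i\cap\tilde Y$. Take $F_n$ to be its
connected component with support $F$.
\end{proof}

\section{Proof of Theorem~\ref{precise}}

\subsection{Injectivity}

Let $\sN$ be a line bundle on $\tilde X$ which is trivial on $Y^\circ$. Then
$\sN|_{\tilde Y}$ is the line bundle of a divisor supported in $\Supp E$. Put
$\sN'=\sN\otimes\Oh_{\tilde X}(rE)$ and $n=ar$, with $r>0$ so large that
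\begin{itemize}
\item $\sN'|_{\tilde Y}\cong\Oh_{\tilde Y}(F)$ with $F$ effective and supported
in $\Supp E$, and
\item $\sN'(-n)=\sN\otimes\sA^{-r}$ is the inverse of an ample bundle.
\end{itemize}
By Lemmas~\ref{thick} and~\ref{exc}, $\sN'|_{Y_n}\cong\Oh_{Y_n}(F_n)$, so this
bundle has a section with no zeros on $Y^\circ$. By Theorem~\ref{van},
$H^1(\tilde X,\sN'(-n))=0$, so the section lifts to some
$\sigma\in H^0(\tilde X,\sN')$.

Suppose that $\sigma$ vanishes along a prime divisor of $X^\circ$, with closure
$D$ in $X$. Since $Y$ is an ample Cartier divisor, $D\cap Y$ is non-empty of
dimension $\geq d-1$. But $D$ does not meet $Y^\circ$, so
$D\cap Y\subset Y\cap X_\sing$, contradicting (i). Hence $\sigma$ trivialises
$\sN'$ on $X^\circ$, and $[\sN]=[\sN']=0$. This proves (a).

\subsection{The module of formal sections}

Let $(\sN_n)$ be a formal line bundle. To prove (b) we may tensor it with a
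power of $\sA^{-1}$, since $\sA$ comes from $\tilde X$. So we assume that
$\sN_1^{-1}$ is ample. As $\sM$ is globally generated and $d\geq2$,
Theorem~\ref{van} gives
\begin{equation}\label{neg}
H^0(\tilde Y,\sN_1(j))=H^1(\tilde Y,\sN_1(j))=0\qquad\text{for all }j\leq0.
\end{equation}

Let $R=\bigoplus_{m\geq0}H^0(X,\sL^m)$. This ring is finite over $\Sym V$, and
$X=\Proj R$ is covered by the affine open sets defined by elements of
$V\subset R_1$. So Serre's correspondence between finitely generated graded
modules and coherent sheaves holds in its usual form; normality of $X$ is not
needed. Consider the graded $R$-modules $\Gamma$ and $P$ given, for $m\geq0$,
by
\[\Gamma_m=\varprojlim_n H^0(Y_n,\sN_n(m)),\qquad
P_m=H^0(\tilde Y,\sN_1(m)),\]
and let $C$ be the cokernel of the restriction map $\Gamma\to P$. The module
$P$ is finitely generated, with associated sheaf $\pi_*\sN_1$. Hence $C$ is
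finitely generated; let $\sC$ be its associated sheaf.

By \eqref{neg} and the exact sequences
\[0\to\sN_1(m-n)\xrightarrow{t^n}\sN_{n+1}(m)\to\sN_n(m)\to0,\]
the inverse system defining $\Gamma_m$ is constant for $n\geq m$. Thus
$\Gamma_m=H^0(Y_m,\sN_m(m))$. Put $H_m=H^1(Y_m,\sN_m(m))$. This is a finite
dimensional vector space, and $\Gamma_0=H_0=0$. For $m\geq1$, the exact sequence
\[0\to\sN_{m-1}(m-1)\xrightarrow{t}\sN_m(m)\to\sN_1(m)\to0\]
now yields the exact sequence
\begin{equation}\label{les}
0\to\Gamma_{m-1}\xrightarrow{t}\Gamma_m\to P_m\to H_{m-1}\to H_m\to
H^1(\tilde Y,\sN_1(m)).
\end{equation}

\begin{lemma}\label{key}
The support of $\sC$ has dimension at most $d-2$.
\end{lemma}

\begin{proof}
Put $b_m=\dim H^1(\tilde Y,\sN_1(m))$. By \eqref{les},
\[\dim C_m\leq\dim H_{m-1}-\dim H_m+b_m.\]
The sum over $m$ telescopes, and $H_0=0$, so that
\begin{equation}\label{sum}
\dim C_1+\dots+\dim C_m\ \leq\ b_1+\dots+b_m.
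\end{equation}
For $m\gg0$, the Leray spectral sequence and Serre vanishing give
\[b_m=\dim H^0\bigl(Y,(R^1\pi_*\sN_1)(m)\bigr).\]
The sheaf $R^1\pi_*\sN_1$ is supported on $Y\cap X_\sing$, so $b_m=O(m^{d-2})$
by (i). The right side of \eqref{sum} is therefore $O(m^{d-1})$. On the other
hand, if $\sC\neq0$ and $e=\dim\Supp\sC$, then $\dim C_m$ is eventually a
polynomial of degree $e$ in $m$. The left side of \eqref{sum} then grows like a
positive multiple of $m^{e+1}$. Hence $e\leq d-2$.
\end{proof}

By \eqref{les}, $\Gamma/t\Gamma$ is a submodule of $P$, so it is finitely
generated. Lifts of homogeneous generators of $\Gamma/t\Gamma$ generate
$\Gamma$, by induction on the degree. Thus $\Gamma$ defines a coherent sheaf
$\sG$ on $X$, and \eqref{les} gives an exact sequence
\[0\to\sG(-1)\xrightarrow{t}\sG\to\pi_*\sN_1\to\sC\to0.\]
Put $Y'=Y^\circ\setminus\Supp\sC$, so that $\sG|_{Y'}\cong\sN_1|_{Y'}$.

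We claim that $\sG$ is invertible at every $y\in Y'$. Let $\tau\in\Oh_{X,y}$ be
a local equation of $Y$. Then $\sG_y/\tau\sG_y\cong\Oh_{X,y}/(\tau)$, so by
Nakayama's lemma $\sG_y\cong\Oh_{X,y}/I$ with $I\subset(\tau)$. Since $\tau$ is
a non-zero-divisor on $\sG_y$, we have $I=\tau I$, and hence $I=0$, as claimed.

So $\sG$ is a line bundle on an open set $U\subset X^\circ$ containing $Y'$.
As $X^\circ$ is smooth, $\sG|_U$ extends to a line bundle on $X^\circ$. The
restriction of this extension to $Y^\circ$ agrees with $\sN_1$ on $Y'$. By
Lemma~\ref{key}, $Y^\circ\setminus Y'$ has codimension $\geq2$ in the smooth
variety $Y^\circ$, so the two bundles are isomorphic on $Y^\circ$. This proves
(b).

\subsection{The cokernel}

If $d\geq3$, every line bundle on $\tilde Y$ extends to a formal line bundle,
by Lemma~\ref{thick}. So $\Cl(X)\to\Cl(Y)$ is surjective, by (b).

Suppose that $d=2$. Theorem~\ref{van} gives $H^2(\tilde X,\sM^{-1})=0$, so
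$H^1(\tilde X,\Oh_{\tilde X})\to H^1(\tilde Y,\Oh_{\tilde Y})$ is surjective.
This is the tangent map of the homomorphism of abelian varieties
$\Pic^0(\tilde X)\to\Pic^0(\tilde Y)$, which is therefore surjective too. Hence
the cokernel of $\Cl(X)\to\Cl(Y)$ is a quotient of
$\Pic(\tilde Y)/\Pic^0(\tilde Y)$, which is finitely generated by the
N\'eron-Severi theorem. This proves (c), and with it Theorems~\ref{precise}
and~\ref{main}.\qed

\section{Some refinements}

The following two complements, also due to Ravindra and Srinivas, follow
quickly. The first concerns threefolds (compare \cite[Theorem~4 and \S5]{RS}).
By Lemma~\ref{thick}, we may regard the groups $\Pic(Y_n)$, $n\geq1$, as a
decreasing chain of subgroups of $\Pic(\tilde Y)$. Their intersection $\Lambda$
consists of the bundles which extend to formal line bundles.

\begin{cor}
If $Y$ is transverse, then $\Cl(Y)/\Cl(X)\cong\Pic(\tilde Y)/\Lambda$, and this
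group is torsion-free.
\end{cor}

\begin{proof}
The group $\Lambda$ contains the image of $\Pic(\tilde X)$. By Lemma~\ref{exc},
it also contains the kernel of $\Pic(\tilde Y)\to\Cl(Y)$. In view of
Theorem~\ref{precise}(b), it is thus exactly the inverse image of $\Cl(X)$,
which gives the isomorphism. Each quotient $\Pic(Y_n)/\Pic(Y_{n+1})$ embeds in
a $k$-vector space, so is torsion-free. Hence so is each
$\Pic(\tilde Y)/\Pic(Y_n)$, and $\Pic(\tilde Y)/\Lambda$ embeds in the product
of these groups.
\end{proof}

The second is the version for big linear systems \cite[Theorem~2]{RS}. Let $W$
be a smooth projective variety of dimension $\geq3$, with a base-point free
system of sections of a big line bundle. The Stein factorisation of the
associated morphism gives a birational morphism $f:W\to X$ with $X$ normal, and
the system is pulled back from an ample base-point free system on $X$. Let $Y$
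be a general member of the latter, and $Z=f^*Y$. Write $D_W$ and $D_Z$ for the
free abelian groups on the exceptional prime divisors of $W\to X$ and $Z\to Y$.

\begin{cor}
The kernel of $\rho:\Pic(W)\to\Pic(Z)$ is freely generated by the prime
divisors which $f$ maps to points, and there is an exact sequence
\[0\to\coker(D_W\to D_Z)\to\coker\rho\to\Cl(Y)/\Cl(X)\to0.\]
The last group is finitely generated, and is zero if $\dim W\geq4$.
\end{cor}

\begin{proof}
Since $Y$ is general, it is normal, $Z$ is a smooth variety, and $f$ is an
isomorphism over a neighbourhood of each point of codimension $\leq1$ in $Y$.
So restriction gives a map between the exact sequences
\begin{gather*}
0\to D_W\to\Pic(W)\to\Cl(X)\to0,\\
0\to D_Z\to\Pic(Z)\to\Cl(Y)\to0.
\end{gather*}
These are exact on the left because a rational function without zeros or poles
on a normal projective variety is constant. Theorem~\ref{main} and the snake
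lemma give the assertions about the cokernel, and show that
$\ker\rho=\ker(D_W\to D_Z)$. As $Z$ is general, distinct exceptional prime
divisors cut out effective divisors on $Z$ with no common component, and such a
prime divisor misses $Z$ exactly when its image in $X$ is a point. This gives
the kernel.
\end{proof}

\end{document}
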